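# The LSP Stability from Higgs Masses and Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauged B−L symmetry can make the lightest supersymmetric particle (LSP) stable, and the B−L Higgs bosons have been proposed as a test of this mechanism. Their signals, however, also occur in vacua with an arbitrarily small sneutrino expectation value, where R-parity is broken. We show that the mass spectrum can exclude such vacua. Let $\epsilon$ be the fraction of the squared $Z_{BL}$ mass due to sneutrinos. In the model with Majorana neutrinos we prove at tree level that either $\epsilon=0$ or $\epsilon\ge(m_S^2-M_F^2)/M_S^2$. Here $m_S$ and $M_S$ are the smallest and largest scalar masses, and $M_F$ is the largest fermion mass, among the singlets outside the $Z_{BL}$ supermultiplet. The bound is independent of the $Z_{BL}$ mass, allows any flavor structure and CP phases, and has optimal coefficients. The squared couplings for Higgs pair production and associated production add up to $7+3\epsilon$. Measurements of finite precision can therefore establish that R-parity is exact. A weaker gap holds for every renormalizable singlet sector.

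## I. Introduction

The LSP can be the dark matter only if it outlives the universe, while missing energy at a collider shows only that it crossed a detector. The usual link between these time scales is R-parity. This symmetry is automatic when $U(1)_{B-L}$ is gauged and broken by fields of even charge [1].

Fileviez Pérez, Spinner and Trenkel [2] proposed to test this mechanism at the Large Hadron Collider (LHC) through the B−L Higgs bosons. They computed the production rates and identified $pp\to Z_{BL}\to X_1A_{BL}\to NNNN$ as the key channel. Their analysis takes the sneutrino vacuum expectation values (VEVs) to be zero, as do recent collider studies [3]. The same potential also has R-parity violating minima, which were explored numerically in Refs. [4,5]. Some of these reproduce the masses and couplings of $X_1$, $A_{BL}$ and $N$ as closely as one likes (Appendix B). The signals by themselves thus leave the LSP stability undecided.

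In this article we complete the test. We prove that every R-parity violating vacuum of Model I of Ref. [2] satisfies

$$
m_S^2\le M_F^2+\epsilon\,M_S^2 . \tag{1}
$$

If the singlet scalars are heavier than the singlet fermions, the order parameter $\epsilon$ is either zero or sizable. We then show how the Higgs production rates measure $\epsilon$.

The closest earlier result is the argument of Comelli and Espinosa [6], in which a broken discrete symmetry bounds a scalar mass. Applied here it gives only $\epsilon\gtrsim m_S^2/m_{Z_{BL}}^2$, which is of order $10^{-3}$ for a 200 GeV scalar and a 5 TeV gauge boson. Equation (1) gives $\epsilon\ge0.34$ for one of the spectra considered below.

Bounds on scalar masses from chosen directions in field space also appear in Refs. [7,8]. Ref. [8] noted that in left-right models with a heavy gauge boson a nonzero sneutrino VEV is typically large. The $Z'$ was used to compare R-parity violating models in Ref. [9], and coupling sum rules are standard in Higgs physics [10]. To our knowledge, neither a gap uniform in $m_{Z_{BL}}$ nor the resulting test has been given before.

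Section II defines the framework. Section III treats a general singlet sector and Section IV the two models of Ref. [2]. We derive the sum rules in Section V, apply them in Section VI and summarize in Section VII.

## II. Theoretical Framework

Let $\phi$ collect the scalars that are singlets under the standard model, and let $Q$ be their diagonal B−L charge matrix. With $g\equiv g_{BL}$ normalized as in Ref. [2],

$$
V=|\partial W|^2+V_{\rm soft}+\frac{g^2}{8}(\phi^\dagger Q\phi)^2 , \tag{2}
$$

where $W$ is renormalizable. Matter parity divides the fields into even and odd ones, and the odd ones have nonzero charge. There are two cases of special interest.

- **Model I.** Here $\phi=(\tilde\nu^c_{1,2,3},X,\bar X)$, $Q={\rm diag}(1,1,1,-2,2)$ and
$$
W=\mu X\bar X+X\,\nu^{cT}f\nu^c .
$$
The soft terms are Hermitian masses plus $(X\tilde\nu^{cT}a\,\tilde\nu^c-bX\bar X+{\rm h.c.})$. The symmetric matrices $f$ and $a$ are arbitrary, and all parameters may be complex.

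- **Model II.** The Higgs fields $S,\bar S$ have charges $\mp2p/(2q+1)\neq0,\pm2$, so that $f=a=0$.

We work at tree level. We neglect kinetic mixing, the Dirac coupling $Y_\nu\sim10^{-6}$ with its soft term, and the left-handed sneutrino VEVs. The singlets then decouple from the Higgs doublets.

### A. B−L Symmetry Breaking

A vacuum is any local minimum $\phi_0$ with $Q\phi_0\ne0$. Subscripts $e$ and $o$ denote even and odd parts, so $\phi_0=\phi_e+\phi_o$. We define

$$
m_{Z_{BL}}^2=\frac{g^2}{2}|Q\phi_0|^2,\qquad d=\frac{Q\phi_0}{|Q\phi_0|},\qquad \epsilon=|d_o|^2,\qquad \bar q=d^\dagger Qd . \tag{3}
$$

R-parity is conserved exactly when $\epsilon=0$.

In Model I we rephase the fields so that $\phi_0=(n,x,y)$ with $n\in\mathbb C^3$ and $x,y\ge0$. We write $t=|n|^2$, $w^2=x^2+y^2$, $s=\sin\beta'=x/w$ and $c=\cos\beta'=y/w$. The weights of the three kinds of field in $d$ are

$$
\epsilon=\frac{t}{t+4w^2},\qquad p_x=(1-\epsilon)s^2=\frac{2-\epsilon-\bar q}{4},\qquad p_y=(1-\epsilon)c^2=\frac{2-3\epsilon+\bar q}{4}. \tag{4}
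$$

### B. Mass Spectrum

The function

$$
\tilde V=V-\frac{g^2}{8}\big(\phi^\dagger Q\phi-\phi_0^\dagger Q\phi_0\big)^2 \tag{5}
$$

is gauge invariant and stationary at $\phi_0$. Its D-term is only quadratic in the fields. Let $R[v]$ be the coefficient of $\tau^2$ in $\tilde V(\phi_0+\tau v)$. The scalar squared masses are the eigenvalues of the real quadratic form

$$
R[v]+m_{Z_{BL}}^2({\rm Re}\,d^\dagger v)^2 . \tag{6}
$$

The Goldstone direction $id$ lies in the kernel of $R$. The chiral fermions have the mass matrix $\mathcal W_{ij}=\partial_i\partial_jW(\phi_0)$, and the combination along $d$ has a Dirac mass $m_{Z_{BL}}$ with the gaugino.

The states outside the massive vector multiplet span the complex subspace $L=\{v:\ d^\dagger v=0\}$. For unit vectors $v,v'\in L$ we define

$$
m_S^2=\min R[v],\qquad M_S^2=\max R[v],\qquad M_F=\max|v^T\mathcal Wv'| . \tag{7}
$$

In a vacuum $m_S^2\ge0$. The inequalities of Sections III and IV are exact in these quantities for every $m_{Z_{BL}}$.

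Let $\Lambda$ satisfy $|R[v]|\le\Lambda^2|v|^2$, $\|\mathcal W\|\le\Lambda$ and $|M_{BL}|\le\Lambda$, where $M_{BL}$ is the gaugino mass. The regime of light Higgs bosons is $\Lambda\ll m_{Z_{BL}}$. There, degenerate perturbation theory identifies Eq. (7) with the extreme physical masses of the light states. The corrections are $O(\Lambda^4/m_{Z_{BL}}^2)$ for scalar squared masses and $O(\Lambda^3/m_{Z_{BL}}^2)$ for fermion masses.

Model I has eight light real scalars and four light Majorana fermions. For $\epsilon=0$ the scalars are $X_1$, $A_{BL}$ and six sneutrinos, with $m_{X_1}=m_{A_{BL}}|\cos2\beta'|$. The fermions are the three $N_i$ and a neutralino of mass $|\mu|\sin2\beta'$.

## III. R-Parity Violation in a General Singlet Sector

We first show that, for any singlet sector, a vacuum with $\epsilon>0$ obeys

$$
m_S^2\le M_F^2+6\sqrt\epsilon\,\Lambda^2 . \tag{8}
$$

Since $m_S\le\Lambda$, we may assume $\sqrt\epsilon<1/6$.

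Let $u=\phi_o/|\phi_o|$. The function $\tilde V(\phi_e+\lambda\phi_o)$ is a quadratic polynomial in $\lambda^2$. Its $\lambda^4$ term comes only from the F-terms of the even fields and has coefficient $\frac14|(\mathcal W\phi_o)_e|^2$. Stationarity at $\lambda=1$ then gives

$$
R[u]=\omega^2,\qquad \omega=|(\mathcal Wu)_e| . \tag{9}
$$

So far this is the argument of Ref. [6]. Together with Eq. (6), it bounds the lightest squared mass by $\omega^2+\epsilon\,m_{Z_{BL}}^2$.

To remove the gauge boson mass we project onto $L$ and set $v=u-(d^\dagger u)d$. Since $|d^\dagger u|\le\sqrt\epsilon$,

$$
(1-\epsilon)m_S^2\le R[v]\le\omega^2+(2\sqrt\epsilon+\epsilon)\Lambda^2 . \tag{10}
$$

It remains to bound $\omega$. Gauge invariance gives $\mathcal WQ\phi_0=-Q\,\partial W$, and $(\partial W)_o=(\mathcal W\phi_o)_o$ because $W$ is quadratic in the odd fields. Hence $d^T\mathcal Wu=-d_o^T\mathcal Wu$, and

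$$
|d_e^T\mathcal Wu|=2|d_o^T\mathcal Wu|\le2\sqrt\epsilon\,\Lambda .
$$

Any even unit vector $e$ orthogonal to $d_e$ lies in $L$, so $|e^T\mathcal Wu|\le M_F+\sqrt\epsilon\,\Lambda$. Therefore

$$
\omega^2\le(M_F+\sqrt\epsilon\,\Lambda)^2+\frac{4\epsilon\Lambda^2}{1-\epsilon}.
$$

Inserting this in Eq. (10) and using $m_S,M_F\le\Lambda$, we find

$$
m_S^2-M_F^2\le\Big(4\sqrt\epsilon+3\epsilon+\frac{4\epsilon}{1-\epsilon}\Big)\Lambda^2\le6\sqrt\epsilon\,\Lambda^2 ,
$$

which is Eq. (8). Thus $m_S>M_F$ opens a gap in $\epsilon$ that does not close as the $Z_{BL}$ becomes heavy.

## IV. The Gap in Models I and II

In Model I the gap is much larger and involves only the masses in Eq. (7). We prove that every vacuum with $\epsilon>0$ satisfies

$$
m_S^2\le M_F^2+\xi M_S^2,\qquad
\xi=\begin{cases}0,&\bar q\le0,\\[2pt] \bar q,&0<\bar q<\epsilon,\\[2pt] \epsilon\,\dfrac{2+3\epsilon-\bar q}{2+\epsilon+\bar q},&\bar q\ge\epsilon .\end{cases} \tag{11}
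$$

In all cases $\xi\le\epsilon$, so Eq. (1) follows. If $x=y=0$, then $\xi=1$ and the claim is trivial. We assume $w>0$ from now on.

### A. Scalar and Fermion Masses

Define

$$
A=-x\,{\rm Re}(n^Tan),\qquad B=xy\,{\rm Re}\,b,\qquad U=-y\,{\rm Re}(\mu^*n^Tfn),
$$
$$
T_1=|n^Tfn|^2,\qquad T_2=4x^2|fn|^2 .
$$

At a stationary point we can compute $R$ along any curve with the required tangent. Multiply $(n,x,y)$ by $(\sqrt{1+2\gamma\tau},\sqrt{1+2\alpha\tau},\sqrt{1+2\beta\tau})$, with $\alpha,\beta,\gamma$ real. All Hermitian mass terms are then linear in $\tau$ and drop out, leaving

$$
R[(\gamma n,\alpha x,\beta y)]=B(\alpha-\beta)^2+A\alpha(\alpha-4\gamma)+U\beta(\beta-4\gamma)+4T_1\gamma^2+4T_2\alpha\gamma . \tag{12}
$$

Multiplying by phases instead gives

$$
R[(i\gamma n,i\alpha x,-i\beta y)]=B(\alpha-\beta)^2+A(\alpha+2\gamma)^2+U(\beta+2\gamma)^2 . \tag{13}
$$

Removing the Goldstone components of $(in,0,0)$ and $(0,0,iy)$ does not change $R$. It leaves vectors in $L$ with squared norms $t(1-\epsilon)$ and $y^2(1-p_y)$. Hence

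$$
t(1-\epsilon)m_S^2\le4(A+U)\le t(1-\epsilon)M_S^2,\qquad B+U\le y^2(1-p_y)M_S^2 . \tag{14}
$$

For the fermions, suppose $x>0$ and set

$$
\rho=\frac{t}{2x^2},\qquad k=\frac{2+\rho}{1+2\rho},\qquad m_\parallel=\frac{2x|n^Tfn|}{t},\qquad m_\perp^2=\frac{T_2}{t}-m_\parallel^2 .
$$

The vector $u_x=(n,\rho x,0)$ lies in $L$ and has $|u_x|^2=t(1+\rho/2)$. Every sneutrino direction $e$ orthogonal to $n$ also lies in $L$. The matrix elements are

$$
u_x^T\mathcal Wu_x=2x(1+2\rho)\,n^Tfn,\qquad e^T\mathcal Wu_x=2x(1+\rho)\,e^Tfn .
$$

Summing their normalized squares over an orthonormal set, we obtain

$$
M_F^2\ge\frac{4m_\parallel^2}{k^2}+\frac{2(1+\rho)^2}{2+\rho}m_\perp^2\ge\frac{2}{3k^2}\big(6m_\parallel^2+4m_\perp^2\big). \tag{15}
$$

The last step uses $3(2+\rho)(1+\rho)^2-4(1+2\rho)^2=(1-\rho)^2(2+3\rho)\ge0$.

### B. Model I with $\tan\beta'>1$

This case is $\bar q<\epsilon$. Choose

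$$
v=(n,\alpha x,\alpha y),\qquad \alpha=\frac{t}{2(x^2-y^2)}\ge\rho .
$$

Then $v\in L$ and $\bar q=\epsilon(1-4/\alpha)$. The norm is $|v|^2=t\mathcal N$, with $\mathcal N=1+\alpha^2/\rho-\alpha/2$.

The parameter $B$ cancels from Eq. (12). By Eq. (15), the F-terms obey

$$
\frac{4T_1+4\alpha T_2}{t}=(2\rho+4\alpha)m_\parallel^2+4\alpha m_\perp^2\le\frac32\alpha k^2M_F^2 .
$$

Therefore

$$
\mathcal N m_S^2\le\alpha(\alpha-4)\frac{A+U}{t}+\frac32\alpha k^2M_F^2 . \tag{16}
$$

For $\alpha\ge1$ we use the identity $(1+2\rho)^2-3\rho(2+\rho)=(1-\rho)^2$, which implies $3k^2\le1+2/\rho$. It follows that

$$
\mathcal N-\frac32\alpha k^2\ge(\alpha-1)\Big(\frac\alpha\rho-1\Big)\ge0 .
$$

So for $\alpha\ge1$ the last term of Eq. (16) is at most $\mathcal NM_F^2$. There are three ranges to consider.

- **$\alpha>4$.** We have $\mathcal N\ge\alpha^2w^2/t=\alpha^2(1-\epsilon)/(4\epsilon)$. By Eq. (14), the first term on the right of Eq. (16) is then at most $\mathcal N\bar qM_S^2$. Hence $m_S^2\le M_F^2+\bar qM_S^2$.

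- **$1\le\alpha\le4$.** That term is not positive, because $A+U\ge0$. Hence $m_S\le M_F$.

- **$\alpha<1$.** Now $\rho<1$ and $1-\epsilon\ge2/(2+\rho)>2/3$. By Eq. (14), that term is at most $-\alpha m_S^2/2$, so
$$
\frac{2\alpha}{\sqrt\rho}\,m_S^2\le\Big(1+\frac{\alpha^2}{\rho}\Big)m_S^2\le\frac32\alpha k^2M_F^2 .
$$
The identity $4(1+2\rho)^2-(1+3\rho)(2+\rho)^2=3\rho^2(1-\rho)$ gives $k^2\le4/(1+3\rho)\le2/\sqrt{3\rho}$. Again $m_S\le M_F$.

This proves the first two lines of Eq. (11).

### C. Model I with $\tan\beta'\le1$

This case is $\bar q\ge\epsilon$. For any $y>0$, choose

$$
v=(n,0,-\sigma y)\in L,\qquad \sigma=\frac{t}{2y^2},
$$

so that $A$ cancels from Eq. (12). Define $z=2y\,n^Tfn/t$ and $\theta=\epsilon/(1-p_x)$. Then $|v|^2=\sigma t/(2\theta)$ and

$$
R[v]=(B+U)\sigma^2+2\sigma t\,\big(|z|^2-{\rm Re}\,\mu^*z\big).
$$

With Eq. (14) this gives

$$
m_S^2\le\theta(1-p_y)M_S^2+4\theta\big(|z|^2-{\rm Re}\,\mu^*z\big). \tag{17}
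$$

In Appendix A we show that the last term is at most $M_F^2$ whenever $p_x\le1/2$, which holds here. By Eq. (4), $\theta(1-p_y)$ is the third value of $\xi$. This completes the proof of Eq. (11).

Appendix B shows that neither coefficient on the right of Eq. (1) can be reduced.

A gap survives when $m_S\le M_F$, although it then depends on $\beta'$. For $x,y>0$, Eq. (15) and $k\le2$ give $|z|\le M_F\,c/s$, while Eq. (A2) gives $|\mu|\le M_F/(2sc)$. Using $\theta\le\epsilon/c^2$ in Eq. (17), we find for any spectrum

$$
\epsilon=0\qquad\text{or}\qquad\epsilon\ge\frac{m_S^2\sin^22\beta'}{4M_S^2+24M_F^2}. \tag{18}
$$

### D. Model II

Here the sneutrinos can be rephased independently of $S$ and $\bar S$. If $0<\epsilon<1$, this symmetry produces a massless physical scalar.

If $\epsilon=1$, then $Qd=d$, and stationarity places $d$ in the kernel of $R$. The only scalar with a $Z_{BL}Z_{BL}$ coupling is then $d$ itself, whose mass is $m_{Z_{BL}}$.

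Thus, if there is no massless scalar, the associated production of a $Z_{BL}$ with any singlet scalar of a different mass implies $\epsilon=0$.

## V. Production of the B−L Higgs Bosons

We now measure $\epsilon$ in Model I. Write $\phi=\phi_0+\sum_ih_iv_i/\sqrt2$, where the mass eigenvectors $v_i$ are orthonormal with respect to ${\rm Re}\,v^\dagger v'$. Up to the sign convention for the gauge field, the kinetic terms contain

$$
\frac{g\,m_{Z_{BL}}}{2}\sum_iS_i\,h_i\,Z_{BL}^\mu Z_{BL\,\mu}+\frac g2\sum_{i<j}C_{ij}\,Z_{BL}^\mu\,(h_i\partial_\mu h_j-h_j\partial_\mu h_i),
$$
$$
S_i={\rm Re}\,v_i^\dagger Qd,\qquad C_{ij}={\rm Im}\,v_i^\dagger Qv_j . \tag{19}
$$

The rates for $pp\to Z_{BL}h_i$ and $Z_{BL}\to h_i\ell^+\ell^-$ are proportional to $S_i^2$. The pair production rate follows from

$$
\frac{\Gamma(Z_{BL}\to h_ih_j)}{\Gamma(Z_{BL}\to e^+e^-)}=\frac14C_{ij}^2\,\lambda_{ij}^{3/2},
$$

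where $\lambda_{ij}\to1$ is the usual two-body kinematic function. For $\epsilon=0$ these couplings reduce to those of Ref. [2].

The vector $Qd$ has no Goldstone component. Completeness over the nine physical scalars therefore gives, for any $m_{Z_{BL}}$,

$$
\sum_{i=1}^9S_i^2=|Qd|^2=4-3\epsilon . \tag{20}
$$

The light states alone also suffice. Up to corrections of order $\Lambda^2/m_{Z_{BL}}^2$, they form a real basis of $L$. Let $Q_L$ be $Q$ projected onto $L$. Since ${\rm Tr}\,Q^2=11$,

$$
\Sigma_P\equiv\sum_{i<j\le8}C_{ij}^2={\rm Tr}\,Q_L^2=11-2|Qd|^2+\bar q^2=3+6\epsilon+\bar q^2 , \tag{21}
$$
$$
\Sigma_A\equiv\sum_{i\le8}S_i^2=|Qd|^2-\bar q^2=4-3\epsilon-\bar q^2 . \tag{22}
$$

The unknown angle $\beta'$ cancels in the sum:

$$
\Sigma_P+\Sigma_A=7+3\epsilon . \tag{23}
$$

By supersymmetry, $\Sigma_P/2$ is also the inclusive $Z_{BL}$ width into the four light fermions, in units of the width into $e^+e^-$.

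There is an exclusive relation as well. The matrix $Q_L$ equals one on the two sneutrino directions orthogonal to $n$. On the remaining plane, in the basis of Eq. (A1),

$$
Q_L-1=\begin{pmatrix}\epsilon(c^2-3s^2)&-4\sqrt\epsilon\,sc\\-4\sqrt\epsilon\,sc&s^2-3c^2\end{pmatrix},
$$

which has determinant $-3\epsilon$. The corresponding eigenvalues of $Q_L$ obey $(q_+-1)(1-q_-)=3\epsilon$. The matrices $C$ and $Q_L$ have the same operator norm, so

$$
\|C\|^2\ge1+3\epsilon . \tag{24}
$$

Pair production rates bound this norm from above, since $\|C\|\le\max_i\sum_j|C_{ij}|$.

## VI. Testing the LSP Stability at Colliders

Suppose that the measured masses give

$$
\Delta\equiv\frac{m_S^2-M_F^2}{M_S^2}>0 .
$$

By Eq. (11), a vacuum that breaks R-parity must have both $\epsilon\ge\Delta$ and $\bar q\ge\Delta$. Combining this with Eqs. (21), (23) and (24), we find that **any one of the following implies $\epsilon=0$ exactly**:

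$$
\Sigma_P+\Sigma_A<7+3\Delta,\qquad \Sigma_P<3+6\Delta+\Delta^2,\qquad \|C\|^2<1+3\Delta . \tag{25}
$$

Matter parity is then an unbroken discrete gauge symmetry [1], and no gauge invariant operator of any dimension can make the LSP decay.

An R-parity conserving vacuum has $\Sigma_P+\Sigma_A=7$, so it always passes the first test with a finite margin. Pair production alone suffices if the sneutrinos lie between $X_1$ and $A_{BL}$ and $m_{X_1}>\sqrt3\,M_F$. In that case $\Sigma_P=3+4m_{X_1}^2/m_{A_{BL}}^2<3+6\Delta$.

We illustrate this with the Higgs and neutrino masses of the two benchmarks of Ref. [2], taking the $Z_{BL}$ heavy.

- **Benchmark I.** Let $m_{X_1}=300$ GeV, $m_{A_{BL}}=1$ TeV and $m_{N_i}=95$ GeV. Take the sneutrinos at 1 TeV and the B−L neutralino at 150 GeV. Then $\Delta=0.0675$. Conservation gives $\|C\|^2=1$, while violation requires $\|C\|^2>1.20$.

- **Benchmark II.** Let $m_{X_1}=200$ GeV, $m_{A_{BL}}=220$ GeV, $m_{N_i}=95$ GeV and $\mu=150$ GeV. The neutralino mass is about 62 GeV, so $M_F=95$ GeV. The sneutrinos lie between 200 GeV and $M_S$. Table I shows the resulting gap.

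| $M_S$ (GeV) | $\Delta$ | Lower bound on $\Sigma_P+\Sigma_A$ if R-parity is broken | Excess over 7 |
|---|---|---|---|
| 220 | 0.64 | 8.92 | 27% |
| 300 | 0.34 | 8.03 | 15% |
| 500 | 0.12 | 7.37 | 5% |
| 1000 | 0.031 | 7.09 | 1.3% |

*Table I. The gap in Benchmark II. The last column is the deviation that a measurement must exclude.*

The full Eq. (11) improves the last row. Conservation predicts $\Sigma_A=0.69$ in this benchmark. An upper limit $\Sigma_A\le1$ would force $\bar q\ge\sqrt{3-3\epsilon}$ in any violating vacuum. The condition $\xi\ge\Delta$ then gives $\epsilon>0.14$, and the excess to be excluded grows to 6%.

The test has the following limitations.

- It assumes the field content of Model I and needs bounds on all the light singlet masses. A lower bound on $m_S$ is unavoidable, because the vacua of Appendix B approach the conserving one as a sneutrino becomes massless.

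- Loops, kinetic mixing and $Y_\nu$ respect matter parity and cannot generate a tadpole for an odd field. They do shift the thresholds in Eq. (25). We have not computed these shifts, which matter when the margin is at the percent level.

- The test concerns the vacuum we live in. The possible existence of a deeper one [5] is a separate question.

- We have made no detector study. Dilepton searches exclude $Z'$ bosons with electroweak couplings below about 4.5–5 TeV [11], so the required rates may need a future collider. The thresholds themselves do not depend on $g$ or $m_{Z_{BL}}$.

## VII. Summary

We have shown how the B−L Higgs sector can establish that the LSP is absolutely stable. Our tree-level results are the following.

- In any renormalizable singlet sector whose light scalars are heavier than its light fermions, spontaneous R-parity violation cannot be arbitrarily small, however heavy the $Z_{BL}$ is.

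- In Model I every R-parity violating vacuum obeys $m_S^2\le M_F^2+\epsilon M_S^2$. This holds for three generations and arbitrary phases, and both coefficients are optimal.

- Higgs pair production and associated production measure the order parameter through $\Sigma_P+\Sigma_A=7+3\epsilon$. Any of the conditions in Eq. (25) then implies exact R-parity conservation.

- In Model II it is enough to exclude a massless scalar and to observe the associated production of one light Higgs boson.

## Appendix A: The Fermion Mass Bound

With $\hat n=n/\sqrt t$, the vectors

$$
e_1=(\sqrt{1-\epsilon}\,\hat n,\ \sqrt\epsilon\,s,\ -\sqrt\epsilon\,c),\qquad e_2=(0,\ c,\ s) \tag{A1}
$$

are orthonormal and lie in $L$. In this basis the fermion mass matrix has the entries

$$
\mathcal W_{11}=(1+3\epsilon)\frac sc\,z-2\epsilon sc\,\mu,\qquad
\mathcal W_{12}=\sqrt\epsilon\,\big[2z-(c^2-s^2)\mu\big],\qquad
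\mathcal W_{22}=2sc\,\mu . \tag{A2}
$$

The mean of its two squared singular values is

$$
H=\tfrac12|\mathcal W_{11}|^2+|\mathcal W_{12}|^2+\tfrac12|\mathcal W_{22}|^2\le M_F^2 .
$$

Expanding, and using $\theta-\epsilon=\theta p_x$, we obtain

$$
H-4\theta\big(|z|^2-{\rm Re}\,\mu^*z\big)=p_x\Big[\frac{(1+3\epsilon)^2}{2p_y}-4\theta\Big]|z|^2+2p_x(3\epsilon+2\theta)\,{\rm Re}\,\mu^*z+(\epsilon+2p_xp_y)|\mu|^2 . \tag{A3}
$$

We must show that this is nonnegative for $p_x\le1/2$. In that range the last coefficient is at least $2p_x(\epsilon+p_y)$. We replace it by this value and factor out $p_x$. The resulting Hermitian form in $(z,\mu)$ has a positive $|\mu|^2$ entry. Since $\theta=\epsilon/(\epsilon+p_y)$, its determinant is

$$
D=\frac{(1+3\epsilon)^2}{1-\theta}-8\epsilon-(3\epsilon+2\theta)^2 .
$$

The inequality $1/(1-\theta)\ge1+4\theta^2$ gives

$$
D\ge(1-6\epsilon\theta)^2-2\epsilon(1-12\theta^2).
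$$

This is nonnegative if $12\theta^2\ge1$. Otherwise $\epsilon\le\theta<1/2$, and

$$
(1-6\epsilon\theta)^2\ge1-12\theta^2\ge2\epsilon(1-12\theta^2).
$$

Hence Eq. (A3) is nonnegative, and the last term of Eq. (17) is at most $M_F^2$.

## Appendix B: Explicit R-Parity Violating Vacua

Take real, flavor-diagonal parameters with one condensing sneutrino, so that the directions in Eqs. (12) and (13) do not mix. The VEVs and the quantities $A$ and $B$ can be chosen freely, because the three soft masses can be adjusted to solve the stationarity conditions. The other two sneutrinos can be given any positive masses. If $R$ is positive on $L$, the point is a vacuum for large enough $m_{Z_{BL}}$.

**Vacua with small $\epsilon$.** Fix $0<x<y$, $B>0$, $f$ and $\mu$, with the sign of $\mu$ such that $U\ge0$. Let $t\to0$ with

$$
A=T_2+\frac{\sigma B(c^2-s^2)-Us^2(2+\sigma)}{2c^2}.
$$

This choice makes Eq. (12) diagonal in the vectors $(n,0,-\sigma y)$ and $(0,c^2x,s^2y)$, which span the real directions of $L$ for this flavor. Both diagonal entries are positive for small $t$, and the two vectors become orthogonal in the limit. The ratio $(A+U)/t$ has a positive limit, so Eq. (13) is also positive on $L$.

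As $t\to0$, the masses and couplings of $X_1$, $A_{BL}$ and the fermions tend to their R-parity conserving values, with $m_{A_{BL}}^2=B/(s^2c^2w^2)$. These are the vacua that imitate the signals of Ref. [2].

**The coefficient of $\epsilon M_S^2$.** In this family set $f=\mu=0$, so that $M_F=0$. To leading order the four squared masses, in units of $m_{A_{BL}}^2$, are

$$
\epsilon\tan^2\beta',\qquad \cos^22\beta',\qquad \tan^2\beta'\cos2\beta',\qquad 1 .
$$

Place the other sneutrinos within this range. Then $m_S^2/(\epsilon M_S^2)\to\tan^2\beta'$, which saturates the third line of Eq. (11). Letting $\tan\beta'\to1$ shows that the coefficient of $\epsilon M_S^2$ in Eq. (1) is optimal.

**The coefficient of $M_F^2$.** Set $\mu=0$, fix $t$ and $f\ne0$ for the condensing flavor, and choose $A=T_1$. Give the other flavors heavy sneutrinos and no Yukawa coupling.

First let $y\to\infty$ at fixed $B$. Then $\epsilon M_S^2\to0$, and $L$ becomes the space of $\tilde\nu^c$ and $X$. Next let $B\to\infty$. Equations (12) and (13) give $m_S^2\to4f^2t$. Finally let $x\to0$, so that $M_F^2\to4f^2t$. Thus $m_S/M_F\to1$, and this coefficient is optimal too.
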